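\documentclass[11pt, letterpaper]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{MainThm}{Theorem}
\newtheorem{MainCor}[MainThm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\rs}{\rightsquigarrow}
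\newcommand{\CAR}{\cC^{\cA,\cR}_\theta}
\newcommand{\TAR}{T^{\cA,\cR}_\theta}
\DeclareMathOperator*{\colim}{colim}

\title[Cobordism categories with rigid local structure]{Embedded Cobordism Categories\\ with Rigid Local Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Randal-Williams has described the classifying space of the category of $d$-dimensional cobordisms in $\bR \times M$ as a space of sections over $M$. We show that such a description persists when the level sets are required to lie locally on $d$-dimensional submanifolds of $M$ satisfying an arbitrary open differential relation. The relation need be neither ample nor invariant under diffeomorphisms.

The singularities of the height function may be restricted at the same time. The description then holds over every open subset of $M$ if and only if, for each $k$, at least one of the Morse indices $k$ and $d-k$ is allowed.
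\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a smooth $n$-manifold and $\theta : \X \to \Gr_d(\bR^\infty)$ be a Serre fibration. The embedded cobordism category $\cC_\theta(M)$ has as objects the closed $(d-1)$-dimensional $\theta$-submanifolds of $M$, and as morphisms the $\theta$-cobordisms in $[a,b] \times M$. Extending the theorem of Galatius, Madsen, Tillmann and Weiss \cite{GMTW} for $M = \bR^\infty$, Randal-Williams \cite{RW} proved that
\begin{equation}\label{eq:RW}
B\cC_\theta(M) \simeq \Gamma_c(T_\theta^{fib}(TM) \to M), \qquad T_\theta(V) = \Th(\gamma_d^\perp \to \Gr_d^\theta(\bR \oplus V)),
\end{equation}
where $\Gamma_c$ denotes compactly supported sections.

A $\theta$-structure can be dragged along any isotopy. The last section of \cite{RW} asks what becomes of (\ref{eq:RW}) for \emph{rigid} local structures, such as a constraint on tangent planes, and the example of braids given there shows that it can fail. In this paper we answer the question for the following class of rigid structures.

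Assume that $1 \leq d \leq n$ and $\X \neq \emptyset$. Only the interior of $M$ matters, so we take $\partial M = \emptyset$. Fix $r \geq 2$ and two pieces of data.
\begin{itemize}
\item Let $\cA$ be \emph{any} non-empty open set of $r$-jets of $d$-dimensional submanifolds of $M$. A \emph{plaque} is a $d$-dimensional submanifold of $M$, not necessarily closed, all of whose jets lie in $\cA$.
\item Let $\cR$ be an open subset of the space of $r$-jets of germs $(\bR^d,0) \to (\bR,0)$ with a critical point at $0$, invariant under diffeomorphisms of the source and increasing diffeomorphisms of the target. An index $k$ is \emph{allowed} if the non-degenerate quadratic forms of index $k$ lie in $\cR$, and \emph{forbidden} otherwise.
\end{itemize}

\begin{defn}
Write $t : \bR \times M \to \bR$ for the height function. A $d$-dimensional submanifold $W \subset \bR \times M$ is \emph{admissible} if
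\begin{enumerate}[(i)]
\item at each regular point of $t|_W$, the germ of the level set lies on a plaque;
\item at each critical point $w$ of $t|_W$, the germ of $W$ projects onto a plaque, and the jet of $t|_W - t(w)$ lies in $\cR$.
\end{enumerate}
The subcategory $\CAR(M) \subset \cC_\theta(M)$ consists of the objects $Y$ for which $\bR \times Y$ is admissible, and the admissible cobordisms between them.
\end{defn}

Consider the space of admissible $r$-jets at points of $\{0\} \times M$, equipped with a $\theta$-structure on the tangent plane. It carries a normal bundle, and we write $\TAR \to M$ for the fibrewise Thom space. This need not be a fibration, as $\cA$ may vary freely over $M$. In \S\ref{sec:scanning} we give its topology and define the scanning map, which is a zig-zag as in \cite{RW}.

\begin{MainThm}\label{Main}
For all $M$, $\theta$, $\cA$ and $\cR$ as above, the following are equivalent.
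\begin{enumerate}[(i)]
\item For each $0 \leq k \leq d$, at least one of the indices $k$ and $d-k$ is allowed.
\item For every open $U \subseteq M$, the scanning map is a weak homotopy equivalence
$$B\CAR(U) \simeq \Gamma_c(\TAR \to U).$$
\item For every open $U \subseteq M$, the scanning map is a bijection on $\pi_0$.
\end{enumerate}
\end{MainThm}

Taking $\cA$ and $\cR$ to consist of all jets recovers (\ref{eq:RW}). Condition (i) does not mention $\cA$, so when the singularities are unrestricted the theorem has no hypothesis at all. For relations of first order this reads as follows.

\begin{MainCor}\label{CorDirected}
Let $A \subset \Gr_d(TM)$ be any non-empty open subset, and let $\hat A \subset \Gr_d(\bR \oplus TM)$ consist of the planes $L$ such that $L \cap TM$ is contained in a plane of $A$. Let $\cC_\theta^A(M)$ be the category of cobordisms whose tangent planes lie in $\hat A$. Then
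$$B\cC^A_\theta(M) \simeq \Gamma_c(\Th^{fib}(\gamma_d^\perp \to \hat A^\theta) \to M),$$
where $\hat A^\theta$ is the space of planes in $\hat A$ with a $\theta$-structure.
\end{MainCor}

This applies to spacelike submanifolds, to totally real submanifolds, and to submanifolds nearly tangent to a distribution; see \S\ref{sec:applications} for the dimension ranges. The freedom to restrict $\cR$ gives a sharp refinement, which is of interest already for $A = \Gr_d(TM)$.

\begin{MainCor}\label{CorRibbon}
For $0 \leq q \leq d$, let $\cC_\theta^{A,q} \subset \cC^A_\theta$ be the subcategory with all objects and those cobordisms on which the Hessian of $t$ has at least $d-q$ positive eigenvalues at each critical point. The map $B\cC_\theta^{A,q}(U) \to B\cC^A_\theta(U)$ is a weak homotopy equivalence for every open $U \subseteq M$ if and only if $q \geq \lfloor d/2 \rfloor$.
\end{MainCor}

For instance, ribbon cobordisms of links in a $3$-manifold give the same classifying space as all cobordisms.

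\vspace{2ex}

Let us compare this with earlier work. Schommer-Pries \cite{SP} has extended (\ref{eq:RW}) to higher categories, and Ayala \cite{Ayala} has treated geometric structures given by equivariant sheaves. Kupers \cite{Kupers} has proved an $h$-principle on closed manifolds for invariant sheaves satisfying a group-like hypothesis. These results rely on invariance under diffeomorphisms, which $\cA$ does not have. For $M = \bR^\infty$, singularities have been restricted by Madsen and Weiss \cite{MW}, who consider Morse functions, and by Sadykov \cite{Sadykov}, who considers relations satisfied by every Morse function. Perlmutter \cite{Perlmutter} considers Morse functions with indices in a symmetric interval, with a connectivity condition on objects. In another direction, Eliashberg and Mishachev \cite{EM} meet open conditions on the tangent planes of a fixed manifold by allowing it to wrinkle.

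Our proof has two stages. We first treat hypersurfaces in a $d$-manifold. Here $\cA$ plays no role, and we use the delooping method, which goes back to McDuff \cite{McDuff} and is developed in \cite{Kupers}. The geometric input is a way of turning a forbidden critical point upside down in the presence of an arbitrary $\theta$-structure. We then pass from plaques to $M$, by slitting a hypersurface open so that the plaque beneath it can be moved. This stage is modelled on Gromov's localisation and microextension arguments \cite[\S 2.2]{Gromov}.

\subsection{Outline}
In \S\ref{sec:scanning} we express both sides of Theorem \ref{Main} in terms of a sheaf $F$ on $M$, and in \S\ref{sec:flex} we recall what we need about flexible sheaves. The case of hypersurfaces occupies \S\ref{sec:reversing} and \S\ref{sec:hyper}. In \S\ref{sec:plaques} we show that (i) makes $F$ flexible, which gives (ii). Plainly (ii) implies (iii), and in \S\ref{sec:necessity} we show that (iii) implies (i). The corollaries and some examples are in \S\ref{sec:applications}.

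\section{The scanning map}\label{sec:scanning}

For $\Omega \subset \bR \times M$ open, let $\Psi_\theta(\Omega)$ be the space of $d$-dimensional submanifolds $W$, closed as subsets of $\Omega$, with a bundle map $\ell : TW \to \theta^*\gamma_d$. It is topologised as in \cite[\S 2]{GRW} and \cite[\S 3]{RW}: the manifolds close to $W$ are, on a large compact set, graphs of $C^\infty$-small normal fields with nearby $\theta$-structures. Let $\Psi(\Omega)$ be the subspace of admissible manifolds.

\begin{lem}\label{lem:open}
Admissibility at a point is an open condition on the $r$-jet.
\end{lem}
\begin{proof}
At an admissible regular point, choose coordinates on $M$ in which the level set is $\bR^{d-1}$ and a plaque containing it is $\bR^d$. A nearby level set is a graph over $\bR^{d-1}$ with small $r$-jet. Thickening it in the $d$th coordinate direction gives a $d$-manifold whose jet is close to that of $\bR^d$, so is locally a plaque. A germ whose jet is close to an admissible critical jet projects onto a plaque, which contains its level sets. If it is critical, its height function has jet in $\cR$, as $\cR$ is open.
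\end{proof}

For $Z \subset M$ locally closed, put
$$F(Z) := \colim_{\Omega \supset \{0\} \times Z} \Psi(\Omega).$$
As in \cite{Gromov}, colimits are understood through \emph{families}. A family is a map from a compact polyhedron $P$ to one of the terms, and two families are identified if they agree in a later term. All homotopical statements refer to families, or equivalently to the colimit of the singular complexes. In this sense $F$ is a sheaf on $M$. For a compact codimension zero submanifold $K$ we write $F(K;b)$ for the fibre of $F(K) \to F(\partial K)$ over $b$, and we put $F_c(M) := \colim_K F(K;\emptyset)$.

\begin{prop}\label{prop:poset}
There is a weak equivalence $B\CAR(M) \simeq F_c(M)$, under which an object $Y$ corresponds to $\bR \times Y$.
\end{prop}
\begin{proof}
Let $D$ be the space of $\theta$-manifolds in $\bR \times M$ lying over a compact subset of $M$. Let $D^\pitchfork$ be the poset of such manifolds with a chosen regular value of $t$, and $D^\perp$ the subposet where the manifold is cylindrical near that value. By \cite[\S 4]{RW}, see also \cite[\S 3]{GRW}, the maps
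$$D \longleftarrow BD^\pitchfork \longleftarrow BD^\perp \lra B\cC_\theta(M)$$
are weak equivalences. The proof for the first map only chooses regular values. The proofs for the other two alter manifolds only by extending cylindrical ends and by pulling back along $\varphi \times \mathrm{Id}_M$, where $\varphi$ is weakly increasing and is a local diffeomorphism over the critical values. These operations create no new level sets, and near a critical point they compose $t$ with an increasing diffeomorphism. They therefore preserve admissibility, and the same proofs apply to the admissible subspaces.

Finally, restriction from $\bR \times M$ to $(-\epsilon,\epsilon) \times M$ is an equivalence, by stretching the interval. The colimit as $\epsilon \to 0$ is $F_c(M)$.
\end{proof}

Let $F^*$ be Gromov's sheaf of formal sections of $F$. A family in $F^*(Z)$ is a continuous family of admissible germs $W_{p,x}$ at $(0,x)$, for $p \in P$ and $x$ near $Z$. More precisely, it is a germ of a family defined near the set of points $(p,x,(0,x))$. Taking germs gives an injection $F \to F^*$, whose image we call \emph{holonomic}. Define $F^*(K;b)$ and $F_c^*(M)$ as before.

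Choose a Riemannian metric on $M$. In exponential coordinates, a jet at $(0,x)$ is a $d$-plane $L \subset \bR \oplus T_xM$ with a polynomial map $\phi : L \to L^\perp$ of degree at most $r$, having no constant or linear term. A point of $\TAR$ over $x$ is either $\infty$ or a quadruple $(L,\phi,\ell,v)$, where $(L,\phi)$ is admissible, $\ell$ is a $\theta$-structure on $L$, and $v \in L^\perp$. We use the coarsest topology for which the usual space of quadruples is an open subspace, and the projection to $M$ and the function $|v| \in [0,\infty]$ are continuous. Collapsing a neighbourhood of infinity shows this to be fibre homotopy equivalent to the usual fibrewise Thom space.

To a quadruple we associate the germ at the origin of $v + \mathrm{graph}(\phi)$, with the $\theta$-structure pulled back from $L$. This germ is empty unless $v=0$, and to $\infty$ we also associate the empty germ. By Lemma \ref{lem:open} these manifolds are admissible near the locus $v=0$, so we obtain a map
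$$\iota : \Gamma_c(\TAR \to M) \lra F_c^*(M).$$

\begin{prop}\label{prop:Thom}
The map $\iota$ is a weak equivalence.
\end{prop}
\begin{proof}
Let $W_{p,x}$ be a family over a disc $P$ which equals $\iota(f)$ over $\partial P$. Let $Z \subset P \times M$ be the compact set where $W_{p,x}$ contains the origin. For $(p,x)$ near $Z$, the manifold $W_{p,x}$ has a unique point $v$ closest to the origin, and is locally $v + \mathrm{graph}(\psi)$ over its tangent plane $L$ at $v$. Let $\phi$ be the Taylor polynomial of $\psi$ and $\ell$ the structure at $v$. By Lemma \ref{lem:open}, $g = (L,\phi,\ell,v)$ is a family of sections defined on a neighbourhood of $Z$. If the neighbourhood is small, $g$ agrees with $f$ over $\partial P$.

Choose $\lambda : P \times M \to [0,1]$, compactly supported in this neighbourhood and equal to $1$ near $Z$. Replacing $v$ by $v/\lambda$ and extending by $\infty$ gives a global family $g'$. Replacing $v$ by $v/(u+(1-u)\lambda)$ in $f$, for $u \in [0,1]$, gives a homotopy from $g'|_{\partial P}$ to $f$ along which $\iota$ is constant.

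It remains to deform $W$ to $\iota(g')$ relative to $\partial P$. Near $Z$, interpolate linearly from $\psi$ to $\phi$, and contract the $\theta$-structure radially in $L$ to its value at $v$. Over $Z$ the jets at the origin do not change, so the germs stay admissible. Off $Z$ they stay empty.
\end{proof}

The \emph{scanning map} is the zig-zag
$$B\CAR(M) \simeq F_c(M) \lra F_c^*(M) \overset{\simeq}{\longleftarrow} \Gamma_c(\TAR \to M).$$
It is compatible with enlarging $\cA$ and $\cR$.

\section{Recollections on flexibility}\label{sec:flex}

A sheaf $\Phi$ is \emph{flexible} if $\Phi(K') \to \Phi(K)$ is a Serre fibration for all compact $K \subset K'$. It is \emph{micro-flexible} if each homotopy lifting problem for these maps can be solved on some initial interval $[0,\eta]$. The sheaf $\Psi_\theta$ is micro-flexible \cite[\S 5]{RW}, so by Lemma \ref{lem:open} and compactness $F$ is too.

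\begin{thm}[{Gromov \cite[\S\S 2.2.1--2.2.2]{Gromov}}]\label{thm:Gromov}
Let $\Phi$ be a sheaf of spaces on a manifold $V$.
\begin{enumerate}[(a)]
\item The sheaf $\Phi^*$ is flexible.
\item If $\Phi$ is flexible then $\Phi(Z) \to \Phi^*(Z)$ is a weak equivalence for all open, and hence all compact, $Z \subset V$.
\item If $\Phi$ is micro-flexible and invariant under diffeomorphisms, and $V$ has no compact component, then $\Phi(V) \to \Phi^*(V)$ is a weak equivalence.
\end{enumerate}
\end{thm}

We shall verify flexibility in the following form. Fix a compact set $K$ and a compact polyhedral pair $(P,P_0)$. For families $W, W' : P \to \Phi(K)$, write $W \rs W'$ if the following holds for every sufficiently small open $O \supset K$: a representative of $W$ can be altered within a compact subset of $O$, and not at all over $P_0$, so that its germ along $K$ becomes $W'$. This relation is transitive, because the second alteration can be made in a neighbourhood of $K$ on which the first is complete.

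\begin{lem}\label{lem:criterion}
Let $\Phi$ be micro-flexible. Suppose that, for all $K$ and $(P,P_0)$, we have $W \rs W'$ whenever $W$ and $W'$ are homotopic relative to a neighbourhood of $P_0$. Then $\Phi$ is flexible.
\end{lem}
\begin{proof}
Let $h : P \times [0,1] \to \Phi(K)$ have a lift to $\Phi(K')$ at time $0$, and extend this lift to $\tilde h$ on $P \times [0,\eta]$. As families over $P \times [0,1]$, the maps $h(p,\min(u,\eta))$ and $h(p,u)$ are homotopic relative to $P \times [0,\eta]$. So we may alter $\tilde h(p,\min(u,\eta))$ near $K$, relative to $P \times \{0\}$, to obtain a lift of $h$.
\end{proof}

We also need to let closed subsets vary with the parameter.

\begin{lem}\label{lem:variable}
Let $\Phi$ be flexible, $K$ be compact, $H : P \to \Phi(K)$ be a family, and $Z \subset P \times K$ be closed. A deformation of $H$ defined near $Z$ agrees near $Z$ with a deformation of the whole of $H$.
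\end{lem}
\begin{proof}
Take a compact neighbourhood $Z^+$ of $Z$ near which the deformation is defined, and triangulate $P$. For a simplex $\Delta$, let $Z_\Delta \subset K$ be the projection of the part of $Z^+$ over the closed simplices containing $\Delta$. Then $Z_\Delta \subset Z_{\Delta'}$ when $\Delta'$ is a face of $\Delta$. If the triangulation is fine, the deformation is defined near each $\Delta \times Z_\Delta$. Extend it by induction over the simplices, using the fibrations $\Phi(K) \to \Phi(Z_\Delta)$.
\end{proof}

\section{Reversing critical points}\label{sec:reversing}

Let $G$ denote the sheaf $F$ in the case where $n=d$ and $\cA$ consists of all jets. Thus, for a $d$-manifold $V$, the space $G(V)$ consists of germs along $\{0\} \times V$ of $\theta$-hypersurfaces in $\bR \times V$ whose critical points are of type $\cR$. This sheaf is natural for open embeddings of $d$-manifolds. \emph{Until the end of \S\ref{sec:plaques} we assume condition (i) of Theorem \ref{Main}.}

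Let $K$ be a compact $d$-manifold with collared boundary. An element of $G(K)$ is \emph{static} if it is a product $\bR \times Y$ as a $\theta$-manifold, and is also a product in the collar direction near $\partial K$. We denote it by $Y$ or $(Y,\ell)$. For static elements with the same boundary germ $b$, write $Y_0 \approx Y_1$ if they lie in the same path component of $G(K;b)$.

We shall use the following cobordisms. For $0 \leq j < d$, choose a function $h(u,y)$ from $(0,1) \times \bR^{d-1}$ to $(0,1)$ which equals $u$ outside a compact set and has just two critical points. These are to be non-degenerate of indices $j$ and $j+1$, in order of height \cite[Lemma 8.2]{Milnor}. For either choice of sign, let $E_j \subset (0,1) \times \bR^d$ be the image of the embedding
$$(u,y) \longmapsto \big(h(u,y),\, y,\, \pm(u - h(u,y))\big).$$
Linear interpolation from $h$ to $u$ gives a compactly supported isotopy from $E_j$ to the cylinder on $\bR^{d-1} \times \{0\}$. Implanting $E_j$ near any interior point of a static $(Y,\ell)$ therefore gives a $\theta$-cobordism from $(Y,\ell)$ to itself, with exactly these two critical points.

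\begin{prop}\label{prop:reverse}
Suppose that static elements $Y_0$ and $Y_1$ are joined by a $\theta$-cobordism $W \subset [0,1] \times K$ which is a product near $\partial K$, with no restriction on its critical points. Then $Y_0 \approx Y_1$.
\end{prop}
\begin{proof}
If all critical points are of type $\cR$, translating $W$ in the $t$ direction gives the required path. In general, perturb $W$ so that $t$ is a Morse function with distinct critical values, and cut it at regular levels. We may then assume that there is a single critical point $w$, of a forbidden index $k$. The index $d-k$ is then allowed.

Give $W$ a metric which is a product near the boundary. Over $W \setminus \{w\}$, let $\rho$ be the reflection of $TW$ negating the gradient of $t$. Call a $\theta$-structure $\ell$ on $W \setminus \{w\}$ \emph{reversible} if $\ell \circ \rho$ extends from a small sphere about $w$ to the disc it bounds. Such an extension makes the mirror image of $W$ under $t \mapsto 1-t$ into a $\theta$-cobordism from $(Y_1,\ell)$ to $(Y_0,\ell)$. Its critical point has index $d-k$, so $(Y_0,\ell) \approx (Y_1,\ell)$. If $d=1$ then $\rho=-1$ and the given structure is reversible. Assume from now on that $d \geq 2$.

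Let $\rho_x$ be the reflection of $\bR^d$ negating $x \in S^{d-1}$, and let $\tau \in \pi_{d-1}(SO(d))$ be the class of $x \mapsto \rho_{x_0}\rho_x$. Conjugation by $O(d)$ preserves $\tau$ up to sign. To \emph{twist} a $\theta$-structure on $Y$ is to precompose it with an automorphism of $\bR \oplus TY$ which is supported on an interior disc and represents $\pm\tau$ there.

Join $w$ by an arc in $W$ to an interior point of $Y_0$ or $Y_1$. This is possible because a closed component would have two critical points. On a small sphere about $w$, the map $\rho_{x_0}\rho$ represents $\pm\tau$, as the gradient has degree $\pm 1$. Deform this map to be supported near the arc, and extend it along a tube about the arc. This gives an automorphism $\Theta$ of $TW$ over $W \setminus \{w\}$ such that $\Theta\rho$ is homotopic to a constant on the sphere. Hence, for $\ell$ defined on all of $W$, the structure $\ell \circ \Theta$ is reversible. On the ends it differs from $\ell$ by one twist. So $Y_0 \approx Y_1$ after twisting one of them.

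It remains to see that twisting does not change the class of $(Y,\ell)$. Some index is allowed and some is forbidden, so there is a $j$ such that exactly one of $j$ and $j+1$ is allowed. Implant $E_j$ near the disc in question. Construct $\Theta$ as above from an arc joining the forbidden critical point of $E_j$ to that disc in the incoming end, and cut between the two critical levels. With the structure $\ell \circ \Theta$, one half is a $\theta$-cobordism of allowed index and the other is reversible. Thus $(Y,\ell)$ is equivalent to its twist by one of $\pm\tau$. The sign does not depend on $\ell$, so applying this to the opposite twist of $\ell$ deals with the other sign.
\end{proof}

\section{Flexibility for hypersurfaces}\label{sec:hyper}

Let $N$ be a closed $(d-1)$-manifold, let $s$ be the second coordinate on $N \times \bR$, and put $N_a = N \times \{a\}$. A section of $G$ is \emph{regular along $N_a$} if it is transverse to $\{0\} \times N_a$. This is an open condition. A superscript $\reg$ denotes regularity along the boundary.

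\begin{lem}\label{lem:generic}
Let $I$ be an open interval. Any family of sections of $G$ over $N \times I$ has an arbitrarily small, compactly supported deformation after which each member is regular along some $N_a$ with $a \in I$.
\end{lem}
\begin{proof}
Extend the family to an open neighbourhood of $P$ in a Euclidean space, and take $m$ larger than the dimension of that space. Fix $m$ distinct points of $I$. By smooth approximation (\cite[Lemma 2.17]{GRW}, recalled in \cite[\S 5]{RW}), we may suppose that near these levels the graph of the family is a smooth manifold submersing to the parameter space.

The functions $(t,s)$ map the $m$-fold fibre product of this graph to $\bR^{2m}$. Choose a regular value $(t_i,s_i)_{i=1}^m$ with the $t_i$ small and the $s_i$ close to the chosen points. If every $(t_i,s_i)$ were a critical value of $(t,s)$ on one member of the family, there would be a preimage at which the rank is less than $2m$. So each member has some $(t_i,s_i)$ as a regular value. Now apply the shear $t \mapsto t - g(s)$, where $g$ is small, compactly supported, and equal to $t_i$ near $s_i$. Small deformations preserve admissibility by Lemma \ref{lem:open}.
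\end{proof}

\begin{lem}\label{lem:fibration}
The map $G(K)^\reg \to G(\partial K)^\reg$ is a Serre fibration.
\end{lem}
\begin{proof}
A regular germ along $N = \partial K$ is a smooth family of closed submanifolds of $N$, indexed by $(t,s)$ near $(0,0)$. Subdivide a given homotopy so that during each step these submanifolds are normal graphs over their initial positions. Lift a step by multiplying the normal fields by a cut-off function of $s$, and by cutting off the time parameter of the induced homotopy of $\theta$-structures. The map $(t,s)$ is still a submersion in the collar, so no critical points appear. At each step, use a cut-off function supported where the previous one is $1$.
\end{proof}

For $N = \partial K$ write $K_a = K \cup (N \times [0,a])$.

\begin{lem}\label{lem:gluing}
Let $Y \in G(N \times [0,1])^\reg$ have germs $b_0$ and $b_1$ at its ends. Then gluing on $Y$ is a weak equivalence $G(K;b_0) \to G(K_1;b_1)$.
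\end{lem}
\begin{proof}
By Lemma \ref{lem:fibration}, the claim depends only on the path component of $Y$ in $G(N \times [0,1])^\reg$. Translate slightly so that $0$ is a regular value of $t$, and stretch, first in the $t$ direction and then in the $s$ direction near the ends. We may thus assume that $Y$ is static.

If $Y$ is a cylinder the claim holds: any family in $G(K_1;b_1)$ is cylindrical near $N_1$, and this part can be stretched over $N \times [0,1]$. While stretching we rescale $\theta$-structures along the gradient of $s$, so that cylindrical ones remain so.

In general, extend $Y$ by cylinders to $N \times \bR$, and spin it through a half-turn:
$$W = \{(t,x,s) \in [0,1] \times N \times [0,2] \;|\; (x,\, 1 - \|(t,s-1)\|) \in Y\}.$$
This is a smooth cobordism from $Y \cup Y'$, where $Y'$ is the mirror image of $Y$, to the cylinder on $Y \cap N_0$. Prescribe the given $\theta$-structure on $Y$, and the cylindrical structure over the three sides $s=0$, $t=1$ and $s=2$. Both $W$ and this part of its boundary deformation retract to $Y$, so the structure extends over $W$. In particular $Y'$ acquires a $\theta$-structure.

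By Proposition \ref{prop:reverse}, $Y \cup Y'$ lies in the path component of the cylinder. So gluing on $Y$ and then $Y'$ is a weak equivalence. The same construction applies to $Y'$, and the claim follows by the two-out-of-six property.
\end{proof}

\begin{prop}\label{prop:relative}
If $K$ has no closed component and $b$ is regular, then $G(K;b) \to G^*(K;b)$ is a weak equivalence.
\end{prop}
\begin{proof}
For a finite non-empty $\sigma \subset (0,1)$, let $\cU_\sigma \subset G(K_1)$ and $\cV_\sigma \subset G(N \times [0,1])$ be the open subspaces of sections regular along $N_a$ for all $a \in \sigma$. These are the finite intersections in two collections of open sets, so their homotopy colimits over $\sigma$ are weakly equivalent to the unions \cite{DI}. By Lemma \ref{lem:generic}, the unions are weakly equivalent to $G(K_1)$ and $G(N \times [0,1])$.

Let $a = \min \sigma$, and let $\cV'_\sigma \subset G(N \times [a,1])$ be defined by the same regularity conditions. The restriction $\cV_\sigma \to \cV'_\sigma$ is a weak equivalence, by shrinking the collar. The map $\cU_\sigma \to \cV'_\sigma$ is pulled back from the fibration $G(K_a)^\reg \to G(N_a)^\reg$. For $\sigma' \subset \sigma$, the induced map on fibres is either the identity or a gluing map as in Lemma \ref{lem:gluing}. Hence all naturality squares of $\cU_\bullet \to \cV_\bullet$ are homotopy cartesian.

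By Puppe's theorem \cite{Puppe}, it follows that each $\cU_\sigma \to \cV_\sigma$ is the homotopy pullback of the map of homotopy colimits, which is $G(K_1) \to G(N \times [0,1])$. By Theorem \ref{thm:Gromov}(c) we may replace $G$ by $G^*$ in this last map. Take $\sigma = \{a\}$ and shrink collars once more. We find that the fibration $G(K_a)^\reg \to G(N_a)^\reg$ is the homotopy pullback of the fibration $G^*(K_a) \to G^*(N_a)$. As $K_a \cong K$, comparing fibres gives the result.
\end{proof}

\begin{thm}\label{thm:G}
The sheaf $G$ is flexible.
\end{thm}
\begin{proof}
We use Lemma \ref{lem:criterion}. Let $W$ and $W'$ be families over a neighbourhood $O$ of a compact set $K$, homotopic relative to a polyhedral neighbourhood $P_0^+$ of $P_0$. Choose a compact smooth neighbourhood of $K$ in $O$, with boundary $N$, and a bicollar $N \times \bR \subset O \setminus K$ whose negative side lies in this neighbourhood. It is enough to find a family over $N \times \bR$ which equals $W'$ for $s \ll 0$, equals $W$ for $s \gg 0$, and equals $W$ over $P_0$.

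Running the homotopy as $s$ crosses $[-\frac12,\frac12]$ gives a family $f$ of formal sections with these properties. It is holonomic for $|s| > \frac12$ and over $P_0^+$. Put $I_j = (j+1,j+2)$ for $0 \leq j \leq \dim P$. Apply Lemma \ref{lem:generic} in each $I_j$ and each $-I_j$, damping the deformations to zero over $P_0$. We can then triangulate $P$, with $P_0^+$ a subcomplex, so that over each $j$-simplex $\Delta \not\subset P_0^+$ the family is regular along fixed levels $a \in -I_j$ and $a' \in I_j$.

We now make $f$ holonomic over the $j$-skeleton by induction on $j$, changing it only where $|s| < j+2$ and not over $P_0^+$. Over a simplex $\Delta$ as above, $f$ is already holonomic on $\partial\Delta$ and for $|s| \geq j+1$. Apply Lemma \ref{lem:fibration} and Proposition \ref{prop:relative} to $N \times [a,a']$. They give a deformation of $f|_\Delta$ to a holonomic family, fixed over $\partial \Delta$ and outside $N \times (a,a')$. These deformations extend over the higher simplices, with support in $|s|<j+2$, because $G^*$ is flexible.
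\end{proof}

\section{Moving the plaques}\label{sec:plaques}

We return to the sheaf $F$ on $M$. Locally, an admissible manifold is a section of $G$ placed on a plaque, and we shall deform these two pieces of data separately.

\subsection{Charts}
Let $W_0 \in \Psi(\Omega)$ contain $(0,x)$. Choose a plaque containing the zero level of $W_0$ near $x$; if the point is critical, take the projection of $W_0$. Choose coordinates $(y,z) \in \bR^d \times \bR^{n-d}$ centred at $x$ in which this plaque is $z=0$. Forgetting $z$ embeds the germ of $W_0$ as a hypersurface in $\bR \times \bR^d$. Choose a vector $e$ transverse to this hypersurface at the origin, with $e = \partial_t$ in the critical case and $e \in \bR^d$ in the regular case.

There are then a small box $(-\epsilon,\epsilon) \times D \times D'$, with $D$ and $D'$ open balls, and an open neighbourhood $\cN$ of $W_0$, such that each $W \in \cN$ meets the box in
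$$\langle H,\phi\rangle := \{(t,y,\phi(t,y)) \;|\; (t,y) \in H\}.$$
Here $H$ is a $\theta$-hypersurface in $(-\epsilon,\epsilon) \times D$, and $\phi$ is a smooth map from $(-\epsilon,\epsilon) \times D$ to $\frac12 D'$ which is constant in the direction $e$. Both depend continuously on $W$, and for $W_0$ we have $\phi(0,-)=0$. In the critical case every $\phi$ is independent of $t$. In the regular case we arrange that no $H$ has a critical point.

Choose a small $\delta>0$, and then small closed balls $B_1 \subset \mathring{B}_2 \subset B_2 \subset D$ about $0$. Choose a bump function $\beta$ supported in $\mathring{B}_2$ and equal to $1$ on $B_1$. After shrinking $\cN$ we may assume the following.
\begin{enumerate}[(a)]
\item The translates $H - ae$, for $0 \leq a \leq \delta$, are defined near $\{0\} \times B_2$, and $H-\delta e$ is disjoint from that set.
\item For any two of the maps $\phi, \phi'$, the graph of $((1-\beta)\phi + \beta\phi')(0,-)$ is a plaque.
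\end{enumerate}
Put $B = \mathring{B}_1 \times D'$, and call $(\cN,B)$ a \emph{chart}.

\begin{lem}\label{lem:local}
Let $K \subset M$ be compact with $\{0\} \times K \subset \Omega$, and let $(\cN,B)$ be a chart. Let $W^u : P \to \Psi(\Omega)$, $u \in [0,1]$, be a homotopy which is constant outside $P_1 \times (\bR \times B)$, where $P_1 \subset P \setminus P_0$ is compact and $W_p^u \in \cN$ for $p \in P_1$. Then $W^0 \rs W^1$ along $K$.
\end{lem}
\begin{proof}
Let $P'$ be the open set of $p \notin P_0$ for which all $W_p^u$ lie in $\cN$. Over $P'$ write $W^u = \langle H^u,\phi^u\rangle$ in the box. We may replace $\phi^1$ by $(1-\beta)\phi^0 + \beta\phi^1$ without changing $W^1$. Then $\phi^0 = \phi^1$ outside $P_1 \times \mathrm{supp}(\beta)$. For $i=0,1$, the map $j^i_p(y) = (y,\phi_p^i(0,y))$ parametrises a plaque, by (b).

Choose compact polyhedra with $P_1 \subset \mathring{P}_2 \subset P_2 \subset \mathring{P}_3 \subset P_3 \subset P'$, and a closed ball $B_3 \subset D$ containing $B_2$ in its interior. All our alterations will have compact support in $P' \times D$, so they extend unchanged outside the box and outside $P'$. In each of the following steps, $O$ denotes a given small neighbourhood of $K$.

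\emph{Step 1: we may assume that $\phi^0$ and $\phi^1$ are independent of $t$ near $P_3 \times B_3$.} Only the regular case needs attention. For a function $\chi : P' \times D \to [0,1]$, smooth in $y$, put $\phi^i_\chi(t,y) = \phi^i(\chi(p,y)t,y)$. The manifold $\langle H^i,\phi^i_\chi\rangle$ has no critical points and has the same zero level as $W^i$. It is therefore admissible near $t=0$, whatever $\chi$ may be. Any two functions $\chi$ which equal $1$ outside a compact set can be spliced using $\kappa \circ j^i$, where $\kappa$ is supported in $O$ and equals $1$ near $K$. So the corresponding families are related by $\rs$ in both directions. Choose such a $\chi$ vanishing near $P_3 \times B_3$, and use it for both values of $i$.

From now on we may alter the hypersurface over $\mathring{P}_3 \times \mathring{B}_3$ to any section of $G$. Its graph under $\phi^i$ lies in the product of $\bR$ with a plaque, and so is admissible.

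\emph{Step 2: $\langle H^0,\phi^0\rangle \rs \langle H^0,\phi^1\rangle$.} Choose a compact neighbourhood $K^+ \subset O$ of $K$, with frontier $S$. For $i=0,1$ define
\begin{align*}
C^i &= \{(p,y) \in P_2 \times B_2 \;|\; j_p^i(y) \in S\},\\
O^i &= \{(p,y) \in \mathring{P}_3 \times \mathring{B}_3 \;|\; j_p^i(y) \in O \setminus K\}.
\end{align*}
Then $O^i$ is an open neighbourhood of the compact set $C^i$. By Theorem \ref{thm:G} and Lemma \ref{lem:variable}, there is a deformation of $H^0$, compactly supported in $O^0$, which near $C^0$ is the translation in (a). Call its result $\tilde H^0$.

Let $Z$ be the complement of $\mathring{P}_2 \times \mathring{B}_2$ in $P_3 \times B_3$. We ask for a second deformation of $H^0$ which agrees with the first near $Z$, is the translation near $C^1$, and is constant near the complement of $O^1$. These requirements are compatible: near $Z$ we have $j^0=j^1$, and hence $C^0=C^1$ and $O^0=O^1$ there. So Lemma \ref{lem:variable} provides such a deformation. Call its result $\tilde H^1$.

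We claim that the families $\tilde W^i = \langle \tilde H^i,\phi^i\rangle$ agree near $\{0\} \times S$. Let $(y,z) \in S$. If $(p,y) \notin \mathring{P}_2 \times \mathring{B}_2$, the data defining the two families agree near $(p,y)$. Otherwise neither family contains $(0,y,z)$. Indeed, if $\tilde W^i_p$ did, then $(p,y)$ would lie in $C^i$, where $\tilde H^i$ is empty by (a). This proves the claim.

We may therefore glue $\tilde W^1$ over $K^+$ to $\tilde W^0$ over its complement. By the choice of $O^1$, the result is $\langle H^0,\phi^1\rangle$ near $K$. By the choice of $O^0$, it is $\langle H^0,\phi^0\rangle$ outside a compact subset of $O$.

\emph{Step 3: $\langle H^0,\phi^1\rangle \rs \langle H^1,\phi^1\rangle$.} By Lemma \ref{lem:variable} there is a deformation of $H^0$ which equals $H^u$ near $(j^1)^{-1}(K)$, and is constant near $(j^1)^{-1}(M \setminus O)$ and near $Z$. The graph of $\phi^1$ over its result is the required family.
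\end{proof}

\subsection{Flexibility of $F$}

\begin{thm}\label{thm:F}
The sheaf $F$ is flexible.
\end{thm}
\begin{proof}
Let $W^u : P \to F(K)$ be a homotopy which is constant near $P_0$. By Lemma \ref{lem:criterion} we must show that $W^0 \rs W^1$. By transitivity and compactness, it is enough to fix $u_0$ and show that $W^u \rs W^{u'}$ for all $u$ and $u'$ close to $u_0$. Choose a relatively compact open $\Omega \supset \{0\} \times K$ such that the homotopy is defined and admissible near $\overline{\Omega}$.

Cover $P \times K$ by the interiors of finitely many sets $P_\alpha \times B_\alpha$, with $P_\alpha$ compact, each of one of two kinds. For the first kind there is a chart $(\cN_\alpha,B_\alpha)$ with $W_p^{u_0} \in \cN_\alpha$ for all $p \in P_\alpha$. For the second kind, $W_p^{u_0}$ misses $\{0\} \times \overline{B}_\alpha$ for all $p \in P_\alpha$. Choose functions $\lambda_\alpha \geq 0$, compactly supported in $P_\alpha \times B_\alpha$ and smooth in the second variable, whose sum is at most $1$ and equals $1$ near $P \times K$.

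For $u$ and $u'$ close to $u_0$, the family $W^{u'}$ is, near $\overline{\Omega}$, the graph of a normal field $\xi$ on $W^u$. This field tends to zero in the $C^\infty$ topology, uniformly in $p$, as $u,u' \to u_0$. For $\lambda = \sum c_\alpha\lambda_\alpha$ with $c_\alpha \in [0,1]$, let $W(\lambda)$ be the graph of $\lambda\xi$. The homotopy gives a path of $\theta$-structures on $W^u$. We evaluate this path pointwise at time $u+\lambda(u'-u)$ and carry the result over to $W(\lambda)$.

If $u$ and $u'$ are close enough to $u_0$, every $W(\lambda)$ is admissible in $\Omega$ and satisfies the conditions imposed on $W^{u_0}$ over the $P_\alpha$. Moreover, varying $c_\alpha$ changes it only in $P_\alpha \times (\bR \times B_\alpha)$, and not near $P_0$. Raise the $c_\alpha$ from $0$ to $1$ one at a time. A step of the first kind is covered by Lemma \ref{lem:local}, and a step of the second kind does not change the germ along $K$. We start with $W^u$ and end with a family whose germ along $K$ is $W^{u'}$.
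\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}, (i) $\Rightarrow$ (ii)]
Let $K \subset U$ be a compact codimension zero submanifold. By Theorems \ref{thm:F} and \ref{thm:Gromov}, the maps $F(K) \to F(\partial K)$ and $F^*(K) \to F^*(\partial K)$ are fibrations, and $F \to F^*$ is a weak equivalence on total spaces and on bases. So $F(K;\emptyset) \to F^*(K;\emptyset)$ is a weak equivalence. Now take the colimit over $K$.
\end{proof}

\section{Necessity of the index condition}\label{sec:necessity}

Suppose that $k \leq d/2$ and that both $k$ and $d-k$ are forbidden. We shall find an open $U \subset M$ for which scanning is not bijective on $\pi_0$.

As $\cA$ is non-empty, there is a coordinate patch $\bR^d \times \bR^{n-d} \subset M$ in which $\bR^d \times \{0\}$ is a plaque. We take $U = V \times \bR^{n-d}$ for an open $V \subset \bR^d$. Placing hypersurfaces on the plaque gives a map $G_c(V) \to F_c(U)$. There is a compatible map $G_c^*(V) \to F_c^*(U)$, which uses at $(y,z)$ the manifold given at $y$. So closed hypersurfaces of $V$ with the same class in $\pi_0 G^*_c(V)$ give objects with the same image under scanning.

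As $\cR$ is open, the height function of an admissible cobordism can be perturbed to a Morse function having only allowed indices. An isotopy invariant of objects which is unchanged by passing a critical point of index other than $k$ and $d-k$ is therefore defined on $\pi_0 B\CAR(U)$.

\subsection{A formal relation}
Let $d \geq 2$. Let $Q_1, Q_2 \subset \bR^{d-1} \times (-\infty,0]$ be compact smooth domains which near $\bR^{d-1} \times \{0\}$ are cylinders on the same domain $Q_0$. Let $Q_{ij}$ be the union of $Q_i$ with the mirror image of $Q_j$, and let $Y_{ij} = \partial Q_{ij}$. The outward normal identifies $\bR \oplus TY_{ij}$ with $\bR^d$. Fixing a $\theta$-structure on this vector space thus gives $\theta$-structures to all the $Y_{ij}$.

By translation, $G_c^*(\bR^d)$ is the loop space of the space of compactly supported maps from $\bR^{d-1}$ to the stalk of $G$. The cylinder on $\partial Q_0$ gives a point $b$ of this mapping space. The hypersurface $Y_{ij}$ gives a loop $a_ic_j$, where $a_i$ is a path from $\emptyset$ to $b$ and $c_j$ is a path back. Let $e$ be a translate of the loop $a_1c_1$, far away in $\bR^{d-1}$. Superimposing $a_1$ and $e$ shows that $b \sqcup e \simeq a_1^{-1}ea_1 \simeq c_1a_1$, as loops at $b$. Hence the hypersurfaces
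$$Y = a_2\,c_1a_1\,c_2 \cong Y_{21} \sqcup Y_{12}, \qquad Y' = a_2\,(b \sqcup e)\,c_2 \cong Y_{22} \sqcup Y_{11}$$
are homotopic in $G_c^*(\bR^d)$. The homotopy is supported in the slab between $a_2$ and $c_2$.

\subsection{The case $k \geq 2$}
Take $V = \bR^d$. Attaching a cell of dimension other than $k$ does not change the torsion subgroup of $H_{k-1}(-;\bZ)$. An elementary cobordism of index $j$ is obtained from one end by attaching a $j$-cell, and from the other by attaching a $(d-j)$-cell. So the order $\mu$ of this torsion subgroup is defined on $\pi_0B\CAR(U)$.

Take a disc and a M\"obius band in $\bR^3 \times (-\infty,0]$, each bounding the same unknot in $\bR^3 \times \{0\}$. As $d \geq 2k \geq k+2$, there is an embedding of $\bR^3 \times S^{k-2}$ in $\bR^{d-1}$. Let $Q_1$ and $Q_2$ be tubular neighbourhoods of the products of the two surfaces with $S^{k-2}$. Then $Q_{ij} \simeq \Sigma_{ij} \times S^{k-2}$, where $\Sigma_{11}$ is a sphere, $\Sigma_{12}$ and $\Sigma_{21}$ are projective planes, and $\Sigma_{22}$ is a Klein bottle. By the Mayer--Vietoris sequence and Alexander duality,
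$$H_{k-1}(Y_{ij}) \cong H_{k-1}(Q_{ij}) \oplus H^{d-k}(Q_{ij}).$$
The projective plane and the Klein bottle have the same torsion in homology, namely $\bZ/2$ in degree $1$. So $\mu(Y_{11})=1$, and $\mu$ takes a common value $m>1$ on the other three. Thus $\mu(Y) = m^2 \neq m = \mu(Y')$, and scanning is not injective on $\pi_0$.

\subsection{The case $k=1$}
Let $Q_1=Q_2$ be a half-ball. Let $V$ be the complement of two points, one inside each of the end caps $a_2$ and $c_2$. The homotopy from $Y$ to $Y'$ takes place in $G^*_c(V)$. Let $\mu$ count the components of an object which are non-zero in $H_{d-1}(U;\bZ/2)$. A critical point of index $0$ or $d$ creates or removes a null-homologous component. One of index $2 \leq j \leq d-2$ preserves the components and their homology classes. So $\mu$ is defined on $\pi_0 B\CAR(U)$. Since $\mu(Y)=2$ and $\mu(Y')=1$, scanning is again not injective.

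\subsection{The case $k=0$}
Take $V=\bR^d$. No non-empty object lies in the path component of $\emptyset$. If $d \geq 2$, the previous case lets us assume that $1$ or $d-1$ is allowed. Implant $E_0$ or $E_{d-1}$ accordingly on a sphere $Y$ bounding a $\theta$-disc, choosing the sign so that the extra sphere $Y'$ in the middle level lies outside $Y$. The allowed half of this cobordism joins $Y$ to $Y \sqcup Y'$. As $\pi_0G_c^*(\bR^d)$ is a group under juxtaposition, $Y'$ has the same class there as $\emptyset$, and scanning is not injective.

If $d=1$ then $\cR$ is empty, since Morse jets are dense. Choose the coordinate patch so small that each of its points lies on a plaque. The admissible jets are then exactly the regular ones, whose normal spaces are identified with $TU$. Sections therefore have a degree, and every integer occurs. The degree of a scanned object is its cardinality, up to a universal sign, so scanning is not surjective on $\pi_0$. This completes the proof of Theorem \ref{Main}. \qed

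\section{Applications}\label{sec:applications}

\begin{proof}[Proof of Corollaries \ref{CorDirected} and \ref{CorRibbon}]
Take $r=2$, and let $\cA$ consist of the jets with tangent plane in $A$. A germ of a $(d-1)$-manifold lies on a plaque exactly when its tangent plane lies in a plane of $A$. Let $\cR_q$ consist of the quadratic forms with at least $d-q$ positive eigenvalues. The resulting category is $\cC_\theta^{A,q}$, and $\cC_\theta^{A,d} = \cC_\theta^A$.

For $L \in \hat A$ put $\phi_L(u) = |u|^2 e_L$, where $e_L$ is the component of $\partial_t$ normal to $L$. A convex combination of a form in $\cR_q$ with a positive definite form lies in $\cR_q$. So the admissible jets over $L$ form a set which is star-shaped about $\phi_L$. It follows that $T_\theta^{\cA,\cR_q} \to \Th^{fib}(\gamma_d^\perp \to \hat A^\theta)$ is a fibre homotopy equivalence for every $q$. The allowed indices are $0,\ldots,q$, so condition (i) holds exactly when $q \geq \lfloor d/2 \rfloor$. Both corollaries now follow from Theorem \ref{Main}.
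\end{proof}

\begin{example}\label{ex:spacelike}
Let $M$ be pseudo-Riemannian, with an orthogonal splitting $TM = E^+ \oplus E^-$ into positive and negative definite subbundles of ranks $n_+ \geq d$ and $n_-$. Let $A$ be the set of positive definite $d$-planes. The objects of $\cC_\theta^A(M)$ are all the closed spacelike $(d-1)$-dimensional $\theta$-submanifolds. Scaling $E^-$ to zero is a fibrewise deformation retraction of $\hat A$ onto $\Gr_d(\bR \oplus E^+)$, so
$$B\cC_\theta^A(M) \simeq \Gamma_c(S^{E^-} \wedge_{fib} T_\theta^{fib}(E^+) \to M).$$
For flat space this is $\Omega^n\Sigma^{n_-}T_\theta(\bR^{n_+})$.
\end{example}

\begin{example}
Corollary \ref{CorDirected} also applies when the objects are
\begin{enumerate}[(i)]
\item the totally real $(d-1)$-submanifolds of an almost complex manifold of complex dimension at least $d$, with $A$ the totally real planes;
\item for $d$ even, the $(d-1)$-submanifolds of a symplectic manifold on which the form has maximal rank, with $A$ the symplectic planes;
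\item the $(d-1)$-submanifolds nearly tangent to a distribution of rank $d$, integrable or not, with $A$ an arbitrarily small neighbourhood of the distribution.
\end{enumerate}
For an example of second order, let $M$ be Riemannian with $n \geq d(d+3)/2$, and let $\cA$ consist of the \emph{free} jets, those whose second fundamental form is injective on the symmetric square of the tangent plane. Theorem \ref{Main} then describes a cobordism category whose objects are all the closed free $(d-1)$-dimensional $\theta$-submanifolds.
\end{example}

\begin{rem}
We have not treated open conditions on the level sets which do not arise from plaques, and for these the analogue of (\ref{eq:RW}) can fail. Consider cobordisms in flat space with $TW \cap TM$ positive definite, as in Example \ref{ex:spacelike}, but with $n_+ = d-1 \geq 1$ and $n_- \geq 2$. There are no critical points. There are also no non-empty objects, as one would immerse in $\bR^{d-1}$. So the classifying space is contractible. The corresponding space of sections has $\Omega^nS^{n_-}$ as a retract, and is not.
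\end{rem}

\end{document}
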